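\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Lumps and the Absence of Dromions in Integrable\\ (2 + 1)-Dimensional Spin Models with\\ Self-Consistent Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}: The Myrzakulov--Lakshmanan II, III and IV equations couple a spin field on the plane to scalar and vector potentials. Their Lax pairs are known, but it has remained open whether they carry solitons in which the spin itself is localized in both directions. We construct such solitons (lumps) for all three equations and for the Myrzakulov I equation. The lumps are smooth and have finite energy. They have an arbitrary compactly supported profile in $y$ and decay like $|x|^{-3/4}$. For every $N$ we obtain $N$-lump solutions, whose collisions produce no shift of position or phase. We then prove that no travelling wave of finite energy has a better decay exponent than $3/4$, and that exponentially localized dromions do not exist, whatever the boundary values of the potentials. The construction also gives lumps of the (2 + 1)-dimensional nonlinear Schr\"odinger and Hirota--Maxwell--Bloch equations.

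\tableofcontents

\section{Introduction}

The continuum Heisenberg chain owes much of its interest to its solitons, which are localized, keep their form and survive collisions \cite{lak,takh}. In (2 + 1) dimensions the solitons inherited from the chain are spread along lines, and one looks for structures that are localized in the whole plane. Two kinds are familiar. Lumps decay algebraically. Dromions decay exponentially and are driven by the boundary values of an auxiliary potential \cite{blmp,fs}. Both occur for the Ishimori spin equation \cite{ishimori} and for the related Davey--Stewartson equations \cite{kono}. A second family of integrable spin systems starts from the Myrzakulov I (M-I) equation \cite{m97}, which is gauge equivalent to the Zakharov--Strachan equation \cite{zakharov,strachan}. Myrzakulov, Mamyrbekova, Nugmanova and Lakshmanan \cite{source} enlarged this family by adding a vector potential and a second scalar potential. They obtained the Myrzakulov--Lakshmanan (ML) II, III and IV equations with their Lax pairs. They left open the construction of localized solutions, and asked in particular about dromions.

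Many exact solutions of this family are now available. Darboux transformations give solitons, breathers and rogue waves \cite{chen,ml2,hmb,wang}. Further solutions come from bidifferential calculus \cite{cms} and, recently, from Cauchy matrices \cite{lmz}. These methods add finitely many non-real eigenvalues to a seed solution. On the constant background, a constant eigenvalue produces a wave that extends along a line or a curve. The closest results to ours concern the induced dromions \cite{radha,m98}. For the M-I equation their scalar potential decays exponentially, but the spin is not fully localized, as is pointed out in \cite{m98}. To our knowledge, no solitary wave with a localized spin field was known for any of these equations.

In this paper, we construct such waves and determine how well they can be localized. Theorem 1 gives smooth, global $N$-lump solutions of the ML-IV equation, which contains the other three equations. The vector potential may have unit length, and no external driving is needed. Theorem 2 shows that the decay exponent $3/4$ of these lumps is optimal among all travelling waves of finite energy. Theorem 3 answers the dromion question in the negative.

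The lumps come from essential singularities of the eigenfunction at \emph{real} values of the spectral parameter. In (1 + 1) dimensions a single singularity of this kind gives the rogue waves of infinite order, found by Suleimanov \cite{sul} and by Bilman, Ling and Miller \cite{blm}, and generalized in \cite{bb,bm}. The same Painlev\'e III profiles describe self-similar solutions of the Maxwell--Bloch system \cite{lm}. We take from these works the one-point Riemann--Hilbert problem and its reflection symmetry. The decay and the $L^2$ norm of the profile are also known from them. Under the nonlinear Schr\"odinger flow the profile disperses \cite{bm}. Our observation is that in (2 + 1) dimensions the strength of the singularity can be an arbitrary function of one characteristic variable, and that the resulting wave can be made to travel without dispersing.

Section 2 recalls the equations and fixes the boundary conditions. Section 3 constructs the lumps. Sections 4 and 5 prove the optimal decay and the absence of dromions, and Section 6 concludes. Two one-dimensional lemmas are proved in the appendices.

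\section{A Brief Review on the Myrzakulov--Lakshmanan Equations}

\subsection{The ML-II, ML-III and ML-IV Equations}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The unit spin vector ${\bf S}$ and the real vector potential ${\bf W}$ are represented by $S=\sum S_i\sigma_i$ and $W=\sum W_i\sigma_i$. The ML-IV equation is
\begin{align}
iS_t+2\epsilon_1Z_x+V_{1x}+\frac1\omega[S,W]&=0,\label{ml1}\\
u_x-\frac i4\tr(S[S_x,S_y])&=0,\label{ml2}\\
w_x-\frac i4\epsilon_2[\tr(S_x^2)]_y&=0,\label{ml3}\\
iW_x+\omega[S,W]&=0,\label{ml4}
\end{align}
where
\begin{equation}\label{ZV}
Z=\frac14\big([S,S_y]+2iuS\big),\qquad V_1=wS+i\epsilon_2\big(S_{xy}-[S_x,Z]\big).
\end{equation}
Here $u$ is real and $w$ is imaginary. The constants $\epsilon_1,\epsilon_2,\omega$ are real, with $\omega\ne0$ and $(\epsilon_1,\epsilon_2)\neq(0,0)$. The ML-II equation is the case $\epsilon_1=1$, $\epsilon_2=0$, and the ML-III equation is the case $\epsilon_1=0$. The M-I equation is ML-II with $W=0$.

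The term $[S_x,Z]$ is printed with the opposite sign in \cite{source}. Lemma \ref{lax} below shows that the Lax pair requires the sign in (\ref{ZV}).

\subsection{Lax Representation}

We treat $\lambda$ as an independent variable and put
\begin{equation}
P(\lambda)=2\epsilon_1\lambda+4\epsilon_2\lambda^2,\qquad D=\partial_t-P(\lambda)\partial_y .
\end{equation}
The linear problem of \cite{source} is $\Phi_x=U\Phi$, $D\Phi=V\Phi$, with
\begin{equation}\label{UV}
U=-i\lambda S,\qquad V=P(\lambda)Z+\lambda V_1+\Big(\frac i{\lambda+\omega}-\frac i\omega\Big)W .
\end{equation}
Its compatibility condition is
\begin{equation}\label{zc}
DU-V_x+[U,V]=0 .
\end{equation}

\begin{lemma}\label{lax}
Every solution of (\ref{ml1})--(\ref{ZV}) satisfies (\ref{zc}). Conversely, let $S$ be a spin field, and let $Z$, $V_1$, $iW$ be traceless anti-Hermitian matrices such that (\ref{zc}) holds and
\begin{equation}\label{side}
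S_y=[S,Z],\qquad \tr(SZ_x)=0 .
\end{equation}
Then (\ref{ml1})--(\ref{ZV}) hold with $u=-i\tr(SZ)$ and $w=\frac12\tr(SV_1)$.
\end{lemma}

\begin{proof}
Every traceless matrix $X$ satisfies $X=\frac14[S,[S,X]]+\frac12\tr(SX)S$. Hence the first relation in (\ref{side}) is equivalent to the formula for $Z$ in (\ref{ZV}), and the second is then (\ref{ml2}). The left side of (\ref{zc}), divided by $\lambda$, equals
\begin{multline*}
iP\,(S_y-[S,Z])-\lambda\big(4\epsilon_2Z_x+i[S,V_1]\big)\\
-\Big(iS_t+2\epsilon_1Z_x+V_{1x}+\frac1\omega[S,W]\Big)+\frac{iW_x+\omega[S,W]}{\omega(\lambda+\omega)} .
\end{multline*}
Under (\ref{side}), it vanishes exactly when (\ref{ml1}) and (\ref{ml4}) hold and $V_1=wS+i\epsilon_2[S,Z_x]$. Differentiating $S_y=[S,Z]$ gives $[S,Z_x]=S_{xy}-[S_x,Z]$, so this is the formula for $V_1$ in (\ref{ZV}). Finally, (\ref{ml1}) implies $\tr(SV_{1x})=0$. Thus $2w_x=\tr(S_xV_1)=i\epsilon_2\tr(S_xS_{xy})$, which is (\ref{ml3}).
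\end{proof}

\subsection{Boundary Conditions}

We write
\begin{equation}
E(y,t)=\int_{\mathbb R}|{\bf S}_x|^2dx
\end{equation}
and call $\int E\,dy$ the \emph{energy}. It is four times the integral $\frac18\iint\tr(S_x^2)\,dx\,dy$ of \cite{source}, and it does not involve ${\bf S}_y$.

A smooth solution is called \emph{admissible} if $E(y,t)$ is finite for all $(y,t)$ and, as $x\to\pm\infty$,
\begin{equation}\label{adm}
S\to\sigma_3,\qquad Z,\ V_1,\ W\ \text{converge to diagonal matrices},
\end{equation}
locally uniformly in $(y,t)$. The limits may be different at the two ends and may depend on $(y,t)$ in any way. This is the freedom that drives dromions in \cite{fs}.

Admissibility is automatic if $S-\sigma_3$ and its derivatives up to third order decay exponentially in $x$, locally uniformly in $(y,t)$. Indeed, $u$ and $w$ then converge by (\ref{ml2}) and (\ref{ml3}), $[S,W]$ decays exponentially by (\ref{ml1}), and $W$ converges by (\ref{ml4}).

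A \emph{travelling wave} with velocity $(c,\hat c)$ is an admissible solution such that, for some real $\Omega$,
\begin{equation}\label{tw}
S(x,y,t)=e^{-i\Omega t\sigma_3}S(x-ct,y-\hat ct,0)\,e^{i\Omega t\sigma_3}.
\end{equation}
As for the solitons of the Heisenberg chain, a uniform precession is allowed.

\section{The $N$-Lump Solution of the ML-IV Equation}

Fix a real constant $\eta$. The unit vector potential corresponds to $\eta=\pm1$. For $j=1,\dots,N$ choose
\begin{itemize}
\item distinct real numbers $\lambda_j\notin\{0,-\omega\}$ with $P'(\lambda_j)\ne0$;
\item real numbers $c_j$ and angles $\alpha_j\in(0,\pi/2)$;
\item nonzero functions $f_j\in C_c^\infty(\mathbb R)$ with $f_j\ge0$.
\end{itemize}
Set
\begin{equation}
m_j=m_j(y,t)=f_j\big(y+P(\lambda_j)t\big).
\end{equation}
Matrix norms below are operator norms.

\begin{theorem}\label{main}
For each such choice, the ML-IV equation has an admissible solution, smooth on $\mathbb R^3$ and with $W^2=\eta^2I$, which has the following properties.

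(i) $S=\sigma_3$ and $W=\eta\sigma_3$ wherever all $m_j$ vanish. Uniformly in $y$ and for bounded $t$,
\begin{equation}\label{decay}
\|S-\sigma_3\|+\|S_x\|+\|W-\eta\sigma_3\|\le C(1+|x|)^{-3/4}.
\end{equation}

(ii) As $x\to\pm\infty$,
\begin{equation}\label{uw}
u\to\pm2\sum_j\frac{\partial_ym_j}{\lambda_j},\qquad w\to\pm4i\epsilon_2\sum_j\partial_ym_j .
\end{equation}

(iii) $E(y,t)=16\sum_jm_j(y,t)$. In particular, the energy is finite and conserved.

(iv) For $N=1$, the solution is a travelling wave with velocity $(c_1,-P(\lambda_1))$.

(v) Let $S^{(j)}$ be the one-lump solution with the $j$-th data. If the numbers $P(\lambda_j)$ are distinct, then for all sufficiently large $|t|$,
\begin{equation}\label{sum}
S-\sigma_3=\sum_{j=1}^N\big(S^{(j)}-\sigma_3\big).
\end{equation}
\end{theorem}

The same waves $S^{(j)}$ appear in (\ref{sum}) for both signs of $t$. The collisions are therefore elastic, with no shift of position or phase. By (\ref{uw}), the potentials $u$ and $w$ are obtained from (\ref{ml2}) and (\ref{ml3}) with the antisymmetric primitive $\partial_x^{-1}=\frac12(\int_{-\infty}^x-\int_x^\infty)$. So the lumps solve a closed, autonomous equation for the spin, without boundary forcing.

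The proof occupies Sections 3.1--3.5.

\subsection{The Riemann--Hilbert Problem}

Put
\begin{equation}
\mu=\sum_j\frac{m_j}{\lambda-\lambda_j},\qquad \theta=\lambda x+\mu-\frac{\eta t}{\lambda+\omega}.
\end{equation}
The construction rests on the fact that $D$ removes the poles of $\mu$. Since $Dm_j=(P(\lambda_j)-P(\lambda))\partial_ym_j$, we have
\begin{equation}\label{Dmu}
D\mu=-\sum_j\big(2\epsilon_1+4\epsilon_2(\lambda+\lambda_j)\big)\partial_ym_j,\qquad D\theta=D\mu-\frac\eta{\lambda+\omega}.
\end{equation}
To make the lumps travel rigidly, we add local phases that are annihilated by $\partial_x$ and $D$. Define
\begin{gather}
k_j(\lambda)=c_j\lambda-\frac\eta{\lambda+\omega},\qquad h_j(\lambda)=-\frac{k_j(\lambda)-k_j(\lambda_j)}{P(\lambda)-P(\lambda_j)},\label{kh}\\
\theta_j=\theta+h_j(\lambda)\big(y+P(\lambda)t\big),\label{thj}\\
J_j=e^{-i\theta_j\sigma_3}e^{i\alpha_j\sigma_2}e^{i\theta_j\sigma_3}.\label{J}
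\end{gather}
The function $h_j$ is analytic at $\lambda_j$ because $P'(\lambda_j)\ne0$. Fix $\rho>0$ so small that the discs $|\lambda-\lambda_j|\le\rho$ are disjoint, avoid $0$ and $-\omega$, and contain no pole of the corresponding $h_j$.

\medskip
\noindent{\bf Problem.} \emph{Find a $2\times2$ matrix $M(\lambda)$, analytic on the Riemann sphere except at $\lambda_1,\dots,\lambda_N$, such that $M(\infty)=I$ and each $F_j=MJ_j^{-1}$ extends analytically to $\lambda_j$.}
\medskip

If $m_j=0$ at some $(y,t)$, then $J_j$ is analytic at $\lambda_j$. At that point the index $j$ can be dropped from the problem.

\begin{lemma}\label{exist}
In (\ref{J}), let the $\alpha_j$ be any real numbers, and let the $\theta_j$ be any functions that are analytic for $0<|\lambda-\lambda_j|\le\rho$ and real for real $\lambda$. Then the problem has exactly one solution. It satisfies $\det M=1$ and $M(\lambda)M(\bar\lambda)^\dagger=I$, and so does each $F_j$. If the $\theta_j$ depend smoothly on parameters, so do $M$ and $F_j$.
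\end{lemma}

\begin{proof}
Let $\Gamma_j$ be a circle $|\lambda-\lambda_j|=r_j\le\rho$, with normalized arc length. On $L^2(\Gamma_j)$, let $\Pi_j^+$ and $\Pi_j^-$ be the projections onto the nonnegative and the negative powers of $\lambda-\lambda_j$. Functions in the range of $\Pi_j^-$ extend analytically outside $\Gamma_j$. For row vectors $\phi_j$ in the range of $\Pi_j^+$, put
\begin{equation}\label{T}
(\mathcal T\phi)_j=\Pi_j^+(\phi_jJ_j)-\sum_{k\ne j}\Pi_k^-(\phi_kJ_k).
\end{equation}
Let $b$ be a constant row. Then $\mathcal T\phi=(b,\dots,b)$ says that $\psi=b+\sum_k\Pi_k^-(\phi_kJ_k)$ equals $\phi_jJ_j$ on each $\Gamma_j$. In that case $\phi_jJ_j$ continues $\psi$ analytically into the punctured disc. The problem is therefore equivalent, row by row, to
\begin{equation}\label{sie}
\mathcal T(F_1,\dots,F_N)=(I,\dots,I),\qquad M=I+\sum_k\Pi_k^-(F_kJ_k).
\end{equation}

A block Toeplitz operator whose symbol is continuous and has determinant $1$ is Fredholm of index zero \cite{bs}. The terms $k\ne j$ in (\ref{T}) have smooth kernels and are compact. So $\mathcal T$ is Fredholm of index zero.

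Injectivity follows from the usual vanishing argument \cite{zhou}. Let $\mathcal T\phi=0$ and form $\psi$ with $b=0$. Since $J_j(\lambda)J_j(\bar\lambda)^\dagger=I$, the function $\psi(\lambda)\psi(\bar\lambda)^\dagger$ equals $\phi_j(\lambda)\phi_j(\bar\lambda)^\dagger$ near $\lambda_j$. It is thus entire, and it vanishes at infinity. Hence $|\psi|^2=0$ on the real axis, so $\psi=0$ and $\phi=0$.

Thus $\mathcal T$ is invertible, and its inverse is smooth in the parameters. The functions $\det M$ and $M(\lambda)M(\bar\lambda)^\dagger$ coincide near $\lambda_j$ with the same expressions in $F_j$. They are constant by Liouville's theorem.
\end{proof}

\subsection{Lax Representation}

We now apply the dressing argument \cite{zs}. Write
\begin{equation}
M=I+\frac{M^{(1)}}\lambda+O(\lambda^{-2}),\qquad R=M\sigma_3M^{-1},\qquad \Psi=Me^{-i\theta\sigma_3}.
\end{equation}
Near $\lambda_j$ we have $\Psi=F_je^{-i\theta\sigma_3}G_j$, where
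\[
G_j=e^{-i(\theta_j-\theta)\sigma_3}e^{i\alpha_j\sigma_2}e^{i(\theta_j-\theta)\sigma_3},\qquad \partial_xG_j=DG_j=0 .
\]
Both $\theta_x$ and $D\theta$ are analytic at $\lambda_j$, by (\ref{Dmu}). Hence the singularities at $\lambda_j$ of
\begin{equation}\label{AB0}
A=\Psi_x\Psi^{-1}=M_xM^{-1}-i\lambda R,\qquad B=(D\Psi)\Psi^{-1}=(DM)M^{-1}-i(D\theta)R
\end{equation}
are removable. Both matrices are $O(\lambda)$ at infinity, so Liouville's theorem gives
\begin{equation}\label{AB}
A=-i\lambda\sigma_3+A_0,\qquad B=\lambda B_1+B_0+\frac{i\eta R(-\omega)}{\lambda+\omega}.
\end{equation}
For real $\lambda$ we have $\Psi\in SU(2)$. Therefore $A_0$, $B_0$, $B_1$ are traceless and anti-Hermitian, and
\begin{equation}\label{A0}
A_0=i[\sigma_3,M^{(1)}]=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad q=2iM^{(1)}_{12}.
\end{equation}

Let $g=\Psi|_{\lambda=0}\in SU(2)$, so that $g_x=A_0g$. The $N$-lump solution is
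\begin{equation}\label{sol}
S=g^{-1}\sigma_3g,\qquad W=\eta\,g^{-1}R(-\omega)g,\qquad Z=g^{-1}g_y,\qquad V_1=g^{-1}B_1g .
\end{equation}
To verify this, put $\Phi=g^{-1}\Psi$. Then $\Phi_x=-i\lambda S\Phi$ and
\[
(D\Phi)\Phi^{-1}=-g^{-1}g_t+P(\lambda)Z+g^{-1}Bg .
\]
The right side differs from the matrix $V$ of (\ref{UV}) by a term independent of $\lambda$. Both sides vanish at $\lambda=0$, where $\Phi=I$, and so does $V$. Hence $D\Phi=V\Phi$, and (\ref{zc}) holds. Moreover $S_y=[S,Z]$ and $Z_x=g^{-1}A_{0y}g$, which gives (\ref{side}). By Lemma \ref{lax}, (\ref{sol}) is a smooth global solution of the ML-IV equation. Clearly $W^2=\eta^2I$. Since $S_x=g^{-1}[\sigma_3,A_0]g$, we also have
\begin{equation}\label{Sq}
\|S_x\|=|{\bf S}_x|=2|q| .
\end{equation}

\subsection{Behaviour at Infinity}

For large $|x|$ we compare $M$ with a model problem. The model has one singular point $\lambda=0$, an angle $\alpha$, and the phase $\lambda x+m/\lambda$ with $(x,m)\in\mathbb R^2$. We mark its matrices with the superscript $0$. The following facts are known \cite{blm,bm,lm}, and Appendix A gives a short proof.

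\begin{lemma}\label{model}
Let $|\alpha|<\pi/2$. There is a smooth solution $\vartheta(X)$, $X\in\mathbb R$, of
\begin{equation}\label{P3}
(X\vartheta')'+4\sin\vartheta=0,\qquad\vartheta(0)=2\alpha,
\end{equation}
such that $F^0(0)=e^{-i\vartheta(mx)\sigma_2/2}$ and $q^0=-\frac m2\vartheta'(mx)$. For $X>0$ it satisfies $|\vartheta|\le CX^{-1/4}$ and $|\vartheta'|\le CX^{-3/4}$.
\end{lemma}

Equation (\ref{P3}) is the sine-Gordon form of the Painlev\'e III equation. The next lemma is uniform up to the edges of the supports, where $m_j\to0$.

\begin{lemma}\label{asy}
As $x\to+\infty$,
\begin{equation}\label{est}
M-I=O(|x|^{-1/2}),\qquad M_{12},M_{21}=O(|x|^{-3/4}),\qquad M_y,M_t=O(|x|^{-1/4}).
\end{equation}
The estimates are uniform in $y$, for bounded $t$, and for $\lambda$ bounded away from the points $\lambda_j$. As $x\to-\infty$, the same estimates hold for $\tilde M=Me^{-2i\mu\sigma_3}$.
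\end{lemma}

\begin{proof}
Outside the supports of the $m_j$ we have $M=I$, so we may take $(y,t)$ in a compact set. Let $x$ be large and positive, and put $r=x^{-1/2}$.

\emph{The first two estimates.} Drop the indices with $m_j=0$. For the others choose the radii $r_j=\sqrt{m_j/x}=O(r)$. On $\Gamma_j$,
\[
\theta_j=(\lambda-\lambda_j)x+\frac{m_j}{\lambda-\lambda_j}+\chi_j+O(r),
\]
where $\chi_j$ is real and independent of $\lambda$. The first two terms add up to the real number $2\sqrt{m_jx}\cos\arg(\lambda-\lambda_j)$.

Let $\hat J_j$, $\hat F_j$, $\hat M_j$ be the model matrices with parameters $x,m_j,\alpha_j$, centred at $\lambda_j$ and conjugated by $e^{-i\chi_j\sigma_3}$. On $\Gamma_j$ we have $J_j=\hat J_j+O(r)$, and $\hat J_j$ is unitary with Hermitian part $(\cos\alpha_j)I$. Hence the operator $\hat{\mathcal T}_j\phi=\Pi_j^+(\phi\hat J_j)$ satisfies
\[
\Re\langle\hat{\mathcal T}_j\phi,\phi\rangle=\cos\alpha_j\,\|\phi\|^2,\qquad\text{so that}\qquad\|\hat{\mathcal T}_j^{-1}\|\le1/\cos\alpha_j .
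\]
For $\phi\in L^2(\Gamma_k)$ and $\lambda$ bounded away from $\lambda_k$, the Laurent series gives
\begin{equation}\label{far}
\Pi_k^-\phi\,(\lambda)=\frac{\res\phi}{\lambda-\lambda_k}+O(r_k^2\|\phi\|),\qquad|\res\phi|\le r_k\|\phi\|,
\end{equation}
where $\res\phi$ is the coefficient of $(\lambda-\lambda_k)^{-1}$. Therefore $\mathcal T=\bigoplus_j\hat{\mathcal T}_j+O(r)$ in operator norm.

The Neumann series now shows that $F_j=\hat F_j+O(r)$ and $F_jJ_j=\hat M_j+O(r)$ in $L^2(\Gamma_j)$, where all these functions are bounded in norm. The value at the centre of a disc is the mean over its boundary. Together with (\ref{sie}) and (\ref{far}), this gives
\begin{equation}\label{Mexp}
F_j(\lambda_j)=\hat F_j(\lambda_j)+O(r),\qquad M=I+\sum_j\frac{\res\hat M_j}{\lambda-\lambda_j}+O(r^2).
\end{equation}
Here $\res\hat M_j=O(r)$. By Lemma \ref{model}, its off-diagonal entries are $O(m_j(m_jx)^{-3/4})=O(x^{-3/4})$. This proves the first two estimates.

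\emph{The derivatives.} Let $\partial$ be $\partial_y$ or $\partial_t$. For every $j$, put $R_j=F_j\sigma_3F_j^{-1}$. Differentiating $M=F_jJ_j$ gives
\[
(\partial M)M^{-1}=(\partial F_j)F_j^{-1}+i(\partial\theta_j)(R-R_j).
\]
The left side vanishes at infinity, so it is the sum of its principal parts. The function $\partial\theta_j$ is independent of $x$, and at $\lambda_j$ it has at most a simple pole, with residue $\partial m_j$. Thus
\[
(\partial M)M^{-1}=i\sum_j\Pi_j^-\big[(\partial\theta_j)(R-\sigma_3)\big]-i\sum_j\frac{\partial m_j}{\lambda-\lambda_j}\big(R_j(\lambda_j)-\sigma_3\big).
\]
The first sum can be computed on circles of fixed radius, where $R-\sigma_3=O(r)$. In the second sum we use $|\partial m_j|\le Cm_j^{1/2}$, which follows from the inequality $f'^2\le2f\sup|f''|$ for $f\ge0$. The terms with $m_j=0$ therefore vanish. In the other terms, $R_j(\lambda_j)-\sigma_3=O((m_jx)^{-1/4}+r)$ by (\ref{Mexp}) and Lemma \ref{model}. This proves the third estimate.

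\emph{Negative $x$.} Put $\tilde\theta_j=\theta_j-2\mu$ and $\tilde\alpha_j=\alpha_j-\pi/2$, and define $\tilde J_j$ by (\ref{J}). Since $e^{i\pi\sigma_2/2}=i\sigma_2$ anticommutes with $\sigma_3$,
\[
J_je^{-2i\mu\sigma_3}=i\sigma_2\,e^{2i(\theta_j-\mu)\sigma_3}\tilde J_j .
\]
The function $\theta_j-\mu$ is analytic at $\lambda_j$. So $\tilde M$ solves the problem with $(m_j,\alpha_j)$ replaced by $(-m_j,\tilde\alpha_j)$. For $x<0$ we have $(-m_j)x\ge0$ and $|\tilde\alpha_j|<\pi/2$. The argument above therefore applies to $\tilde M$, with $r_j=\sqrt{m_j/|x|}$.
\end{proof}

We can now prove (i) and (ii). Where all $m_j$ vanish, $M=I$ and $g$ is diagonal, so $S=\sigma_3$ and $W=\eta\sigma_3$. In general, unitarity gives
\[
\|S-\sigma_3\|=2|M_{12}(0)|,\qquad\|W-\eta S\|=2|\eta|\,|M_{12}(-\omega)| .
\]
For real $\lambda$ we have $|M_{12}|=|\tilde M_{12}|$. By Cauchy's formula on a large circle, the estimates (\ref{est}) pass to the coefficients $M^{(1)}$ and $\tilde M^{(1)}$, which are related by
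\begin{equation}\label{M1}
M^{(1)}=\tilde M^{(1)}+2i\sum_jm_j\,\sigma_3 .
\end{equation}
With (\ref{A0}) and (\ref{Sq}), this proves (\ref{decay}).

Next, put $\theta^+=\theta$ and $\theta^-=\theta-2\mu$, so that $\Psi=Me^{-i\theta^+\sigma_3}=\tilde Me^{-i\theta^-\sigma_3}$. By Lemma \ref{asy}, (\ref{AB0}) and (\ref{sol}), as $x\to\pm\infty$,
\[
Z\to-i\theta_y^\pm\big|_{\lambda=0}\,\sigma_3=\pm i\sum_j\frac{\partial_ym_j}{\lambda_j}\sigma_3,\qquad B\to-i(D\theta^\pm)\sigma_3 .
\]
The second limit is uniform on a large circle in the $\lambda$-plane. By (\ref{Dmu}), both $B_1$ and $V_1$ then tend to $\pm4i\epsilon_2\sum_j\partial_ym_j\,\sigma_3$. This gives (\ref{adm}) and (\ref{uw}).

\subsection{Integral of Motion}

The first equation in (\ref{AB0}) can be written as $M_x=-i\lambda[\sigma_3,M]+A_0M$. Its $(1,1)$ entry at order $\lambda^{-1}$ is
\begin{equation}
2i\,\partial_xM^{(1)}_{11}=|q|^2 .
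\end{equation}
By Lemma \ref{asy} and (\ref{M1}), $M^{(1)}_{11}$ tends to $0$ as $x\to+\infty$ and to $2i\sum_jm_j$ as $x\to-\infty$. Hence $\int|q|^2dx=4\sum_jm_j$, and (iii) follows from (\ref{Sq}). The energy equals $16\sum_j\int f_j$, whatever the velocities and the angles.

\subsection{Motion and Collisions}

Let $N=1$ and $\xi=y+P(\lambda_1)t$. By (\ref{kh}) and (\ref{thj}),
\begin{equation}\label{th1}
\theta_1=\lambda(x-c_1t)+\frac{f_1(\xi)}{\lambda-\lambda_1}+h_1(\lambda)\xi+k_1(\lambda_1)t .
\end{equation}
Uniqueness in Lemma \ref{exist} gives
\[
M(\lambda;x,y,t)=e^{-ik_1(\lambda_1)t\sigma_3}M(\lambda;x-c_1t,\xi,0)\,e^{ik_1(\lambda_1)t\sigma_3}.
\]
Inserting this in (\ref{sol}), we obtain (\ref{tw}) for both $S$ and $W$, with $c=c_1$, $\hat c=-P(\lambda_1)$ and $\Omega=k_1(\lambda_1)+\eta/\omega$. This proves (iv).

Now let the $P(\lambda_j)$ be distinct. For large $|t|$ the supports of the functions $m_j(\cdot,t)$ are disjoint. On the support of $m_j$ all other indices can be dropped, and $\theta$ and $\theta_j$ are the phases of the $j$-th one-lump problem. So $S=S^{(j)}$ there, while $S^{(k)}=\sigma_3$ for $k\ne j$. Off the supports, all these fields equal $\sigma_3$. This proves (v) and completes the proof of Theorem \ref{main}.

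\subsection{Reductions}

\subsubsection{Case I: $\epsilon_1=1$, $\epsilon_2=0$}

The lumps of the ML-II equation have velocity $(c_1,-2\lambda_1)$. Every velocity whose $y$-component differs from $0$ and $2\omega$ occurs.

\subsubsection{Case II: $\epsilon_1=0$}

The lumps of the ML-III equation have velocity $(c_1,-4\epsilon_2\lambda_1^2)$, so they all move in the same direction along the $y$-axis. Theorem \ref{sharp} shows that on the background $W=\eta\sigma_3$ no wave of finite energy can travel in the other direction.

\subsubsection{Case III: $W=0$}

For $\eta=0$ the vector potential disappears, and so does the restriction $\lambda_j\ne-\omega$. With $\epsilon_1=1$ and $\epsilon_2=0$ we obtain $N$-lump solutions of the M-I equation.

\subsection{Gauge Equivalent Counterpart}

The matrices (\ref{AB}) form the Lax pair of the focusing (2 + 1)-dimensional Hirota--Maxwell--Bloch equation \cite[Section 5.3]{source}. So $q$ is an $N$-lump solution of that equation, with $\int|q|^2dx=4\sum_jm_j$. For $\epsilon_1=1$ and $\epsilon_2=\eta=0$, it becomes the Zakharov--Strachan equation
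\begin{equation}\label{ZS}
iq_t+q_{xy}-vq=0,\qquad v_x+2(|q|^2)_y=0 .
\end{equation}
In this case $h_1=-c_1/2$ is constant. By (\ref{th1}), the one-lump problem is then the model problem up to a translation in $\lambda$ and a constant conjugation. With $\xi=y+2\lambda_1t$ and $z=x-c_1t$, the lump is
\begin{equation}\label{expl}
q=-\tfrac12f_1(\xi)\,\vartheta'\big(f_1(\xi)z\big)\,e^{i(c_1y-2\lambda_1z)},\qquad v=-4f_1'(\xi)\cos\vartheta\big(f_1(\xi)z\big).
\end{equation}
This formula can also be checked directly. Let $Q(z,\xi)$ be the real factor of $q$. Then (\ref{ZS}) becomes $Q_{z\xi}=vQ$ and $v_z+4QQ_\xi=0$. Both equations follow from $\partial_z\vartheta=-2Q$ and $Q_\xi=2f_1'\sin\vartheta$, and the last identity is (\ref{P3}).

\section{The Optimal Decay of Travelling Waves}

We now show that every localized travelling wave decays at least as slowly as the lumps.

\begin{theorem}\label{sharp}
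Consider any travelling wave of the ML-IV equation with finite energy, at $t=0$. For every $y$,
\begin{equation}\label{lower}
\liminf_{L\to\infty}\ \sqrt L\int_{|x|>L}|{\bf S}_x|^2dx\ \ge\ \frac{\sqrt{E(y,0)}}{250}.
\end{equation}
In particular, if $|{\bf S}_x|=o(|x|^{-3/4})$ as $|x|\to\infty$ for each $y$, then $S\equiv\sigma_3$. If $S\not\equiv\sigma_3$ and $W$ has the same limit at $x=\pm\infty$, then $\hat c=-P(\zeta)$ for some real $\zeta$.
\end{theorem}

So the exponent in (\ref{decay}) is optimal. Moreover, on the background $W=\eta\sigma_3$, Theorem \ref{main} realizes all possible velocities $(c,\hat c)$, apart from at most three values of $\hat c$.

The proof shows that the scattering coefficient of a travelling wave is a singular inner function. Such factors are known to occur in the $SU(2)$ nonlinear Fourier transform of square summable data (see \cite{amt}). The slow decay of their Fourier coefficients goes back to Newman and Shapiro \cite{ns}.

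\subsection{The Scattering Coefficient}

Let $q\in L^2(\mathbb R)$ be continuous, and let $A_0$ be the off-diagonal matrix in (\ref{A0}). Let $Y_L(\lambda)$ be the value at $x=L$ of the solution of
\begin{equation}\label{Y}
Y_x=\big(i\lambda(I-\sigma_3)+A_0\big)Y,\qquad Y|_{x=-L}=I,
\end{equation}
and put $a_L=(Y_L)_{11}$. The next lemma is proved in Appendix B.

\begin{lemma}\label{scat}
(a) For $\Im\lambda\ge0$ we have $\|Y_L\|\le1$ and $|\partial_\lambda a_L|\le4L$. If $q$ is replaced by $\tilde q$, then $a_L$ changes by at most $\|q-\tilde q\|_{L^1}$.

(b) For $\Im\lambda>0$, $a_L$ converges as $L\to\infty$ to an analytic function $a$, with
\begin{equation}\label{abound}
|a(\lambda)-1|\le\exp\Big(\frac{\|q\|_{L^2}^2}{2\Im\lambda}\Big)-1,\qquad\lim_{\kappa\to\infty}\kappa\big(1-a(i\kappa)\big)=\tfrac12\|q\|_{L^2}^2 .
\end{equation}

(c) The boundary values of $a$ satisfy
\begin{equation}\label{tail}
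\int_{\mathbb R}|a-a_L|^2d\lambda\le2\pi\int_{|x|>L}|q|^2dx .
\end{equation}
\end{lemma}

Take any admissible solution and fix $(y,t)$. Solve $g_x=\frac14g[S,S_x]$ in $SU(2)$, with $gSg^{-1}=\sigma_3$ at $x=0$. Then $S=g^{-1}\sigma_3g$ for all $x$, and $A_0=g_xg^{-1}$ is off-diagonal. This defines $q$ up to a constant phase, and (\ref{Sq}) holds. The phase does not affect $a=a(\lambda,y,t)$.

Let $T(x_2,x_1)$ be the transfer matrix of $\Phi_x=U\Phi$. Then $Y_L=e^{2i\lambda L}g(L)T(L,-L)g(-L)^{-1}$. Since $S\to\sigma_3$, the off-diagonal entries of $g(\pm L)$ tend to zero. Hence, for $\Im\lambda\ge0$,
\begin{equation}\label{tau}
\tau_L:=e^{2i\lambda L}T_{11}(L,-L)\quad\text{satisfies}\quad|\tau_L|=|a_L|+o(1).
\end{equation}

The zero-curvature condition (\ref{zc}) gives $DT=V(x_2)T-TV(x_1)$. Indeed, the difference of the two sides solves $\Phi_{x_2}=U\Phi$ and vanishes at $x_2=x_1$. By (\ref{adm}), $V$ has diagonal limits at $x=\pm\infty$. Since $\|e^{2i\lambda L}T(L,-L)\|\le1$, we obtain
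\begin{equation}\label{Dtau}
D\tau_L=i\nu\,\tau_L+o(1),\qquad i\nu=V_{11}\big|_{x=+\infty}-V_{11}\big|_{x=-\infty},
\end{equation}
for fixed $\lambda\neq-\omega$ with $\Im\lambda\ge0$, locally uniformly in $(y,t)$. By (\ref{UV}), $(\lambda+\omega)\nu$ is a real polynomial in $\lambda$ of degree at most three, with coefficients continuous in $(y,t)$. If $W$ has the same limit at both ends, then $\nu$ itself is a polynomial.

\subsection{The Scattering Coefficient of a Travelling Wave}

For a travelling wave, (\ref{tw}) gives at $t=0$
\[
T_t=-i\Omega[\sigma_3,T]-c\big(U(x_2)T-TU(x_1)\big)-\hat c\,T_y .
\]
The $(1,1)$ entry of $[\sigma_3,T]$ vanishes, and $U\to-i\lambda\sigma_3$ at both ends. So $\partial_t\tau_L=-\hat c\,\partial_y\tau_L+o(1)$, and (\ref{Dtau}) becomes
\[
(\hat c+P(\lambda))\,\partial_y\tau_L=-i\nu\tau_L+o(1).
\]
Let $\Im\lambda>0$ and $\hat c+P(\lambda)\ne0$. We integrate from $y_0$ to $y$, let $L\to\infty$ and use (\ref{tau}). The result is
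\begin{equation}\label{H}
|a(\lambda,y)|=|a(\lambda,y_0)|\,e^{\Im H_{y_0}(\lambda)},\qquad H_{y_0}(\lambda)=\frac{\int_{y_0}^y\nu\,dy'}{\hat c+P(\lambda)} .
\end{equation}
Each $H_{y_0}$ lies in the real vector space of functions $p(\lambda)/[(\lambda+\omega)(\hat c+P(\lambda))]$, where $p$ is a real polynomial of degree at most three.

The energy is finite, so $E(y_0,0)\to0$ along some sequence of points $y_0$. Along this sequence $a(\lambda,y_0)\to1$, by (\ref{abound}). Hence $a(\lambda,y)\ne0$ and $\Im H_{y_0}(\lambda)\to\log|a(\lambda,y)|$. A finite-dimensional space of functions is closed under pointwise limits. Therefore $\log|a|=\Im H$ for some $H$ in the same space.

Since $|a|\le1$, the real rational function $H$ has $\Im H\le0$ in the upper half-plane. Its poles are therefore real and simple, with positive residues, and it grows at most linearly. The linear term is absent because $a(i\infty)=1$. Using (\ref{abound}) and (\ref{Sq}) once more, we conclude that
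\begin{equation}\label{inner}
a(\lambda,y)=e^{i\varphi(\lambda)},\qquad\varphi(\lambda)=-\sum_k\frac{n_k}{\lambda-\zeta_k},\qquad n_k>0,\qquad\sum_kn_k=\frac{E(y,0)}8 .
\end{equation}
Here the $\zeta_k$ are real roots of $(\lambda+\omega)(\hat c+P(\lambda))$, so there are at most three of them.

If $W$ has equal limits, the factor $\lambda+\omega$ can be omitted throughout. If also $S\not\equiv\sigma_3$, then $E(y,0)>0$ for some $y$, so $\hat c+P$ has a real root. This is the last assertion of Theorem \ref{sharp}.

\subsection{The Lower Bound}

Near a point $\zeta_k$, the function (\ref{inner}) oscillates too fast to be approximated by $a_L$. To make this precise, let $E(y,0)>0$. Let $n\ge E(y,0)/24$ be the largest of the $n_k$, and let $\zeta$ be the corresponding pole. Put
\[
\delta=\tfrac18\sqrt{n/L},\qquad \Lambda=[\zeta+\delta,\zeta+2\delta].
\]
For large $L$, the derivative $\varphi'$ is monotone on $\Lambda$, and $\varphi'\ge n/(4\delta^2)=16L$ there. Integration by parts and Lemma \ref{scat}(a) give, for large $L$,
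\[
\Big|\int_\Lambda e^{-i\varphi}a_L\,d\lambda\Big|\le\frac{3+4L\delta}{16L}\le\frac\delta2 .
\]
On the other hand, $\int_\Lambda e^{-i\varphi}a\,d\lambda=\delta$. By the Cauchy--Schwarz inequality, $\int_\Lambda|a-a_L|^2d\lambda\ge\delta/4$. Now (\ref{tail}) and (\ref{Sq}) give
\[
\int_{|x|>L}|{\bf S}_x|^2dx\ge\frac\delta{2\pi}=\frac1{16\pi}\sqrt{\frac nL}.
\]
Since $16\pi\sqrt{24}<250$, this proves (\ref{lower}) and Theorem \ref{sharp}.

\section{The Absence of Dromions}

A dromion need not be a travelling wave. It may change its shape and follow a path set by the boundary values of the potentials. The next theorem allows for this.

\begin{theorem}\label{nodromion}
Consider an admissible solution of the ML-IV equation for $t\ge0$. Suppose that the integral $\ell(y,t)=\int_{\mathbb R}|{\bf S}_x|\,dx$ converges locally uniformly in $(y,t)$. Suppose also that, for some function $y_*(t)$,
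\begin{equation}\label{conf}
\ell(y,t)\to0\quad\text{as }|y-y_*(t)|\to\infty,\ \text{uniformly in }t\ge0 .
\end{equation}
Then $S\equiv\sigma_3$. In particular, no other admissible solution satisfies
\[
|{\bf S}_x|\le Ce^{-\kappa(|x-x_*(t)|+|y-y_*(t)|)}
\]
for all $t\geq0$, with constants $C,\kappa>0$ and a continuous path $(x_*(t),y_*(t))$.
\end{theorem}

\begin{proof}
Now $q\in L^1\cap L^2$ on every line. For an integrable potential, $a_L\to a$ uniformly on the closed upper half-plane, and $a$ is continuous there and tends to $1$ at infinity \cite{ft}. By Lemma \ref{scat}(a), $|a-1|\le\ell/2$. The phase of $q$ can be chosen locally so that $q$ is continuous in $y$ with values in $L^1$. So $a$ is also continuous in $y$ in the supremum norm.

We first show that $|a|=1$ on the real axis. For real $\lambda\ne-\omega$, both $\nu$ and the vector field $D$ are real. Then (\ref{Dtau}) gives $D|\tau_L|^2=o(1)$. By (\ref{tau}), $|a(\lambda,y,t)|$ is constant on each line
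\begin{equation}\label{char}
y=y_0-P(\lambda)(t-t_0).
\end{equation}
Suppose that $|a(\lambda,y_0,t_0)|<1$ for some real $\lambda$. By continuity there is $\varepsilon>0$ such that $|a(\cdot,y_0,t_0)|\le1-\varepsilon$ at two real points, different from $-\omega$, at which $P$ takes different values. Then $\ell\ge2\varepsilon$ on both of the corresponding lines (\ref{char}). By (\ref{conf}), both lines stay within a bounded distance of $y_*(t)$ for all $t\ge t_0$. This is impossible, because their slopes differ.

Now fix $t$. Since $|a|=1$ on $\mathbb R\cup\{\infty\}$, Rouch\'e's theorem shows that the number of zeros of $a(\cdot,y,t)$ in the upper half-plane is locally constant in $y$. It is zero for large $|y|$, where $|a-1|<1$. So it is zero for all $y$. The maximum principle, applied to $a$ and $1/a$, gives $a\equiv1$. By (\ref{abound}) we have $q=0$. Hence $S_x=0$ and $S\equiv\sigma_3$.
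\end{proof}

The theorem is consistent with the induced dromions of \cite{radha,m98}, whose spin field is not localized. It is also consistent with Theorem \ref{main}, because the tails of a lump are not integrable.

\section{Conclusion}

The ML-II, ML-III and ML-IV equations, and the M-I equation, have solitons in which the spin is localized in the plane. These lumps depend on an arbitrary transverse profile, exist for all time and collide elastically. Their decay exponent $3/4$ is the best possible for a travelling wave of finite energy, and no boundary values of the potentials can sustain an exponentially localized dromion. Formula (\ref{inner}) explains why such waves were missed by the usual methods. The scattering coefficient of a localized travelling wave has no zeros, and all of its energy sits in essential singularities on the real axis.

We have not studied the stability of the lumps, or the initial value problem in a space that contains them. Such a space must allow slow decay, and for $S_y$ our estimates give only $O(|x|^{-1/4})$. We have also not classified all travelling waves, since (\ref{inner}) determines only their scattering coefficient $a$.

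\section*{Appendix A: The Painlev\'e III profile}\addcontentsline{toc}{section}{Appendix A: The Painlev\'e III profile}

We prove Lemma \ref{model}. Let $K=F^0(0)$. By Lemma \ref{exist}, $K$ lies in $SU(2)$ and is smooth in $(x,m)$. The model satisfies $\overline{J^0(-\bar\lambda)}=J^0(\lambda)$, so $K$ is real by uniqueness. Rescaling $\lambda$ gives $K(x,m)=K(mx,1)$ for $m\ne0$, and by continuity also for $m=0$. When $m=0$ we have $M^0=I$ and $K=e^{-i\alpha\sigma_2}$. Hence $K=e^{-i\vartheta(mx)\sigma_2/2}$, with $\vartheta$ smooth and $\vartheta(0)=2\alpha$.

The argument of Section 3.2, applied to $\Psi^0=M^0e^{-i(\lambda x+m/\lambda)\sigma_3}$, gives
\[
\Psi^0_x=(-i\lambda\sigma_3+A_0)\Psi^0,\qquad\Psi^0_m=-\frac i\lambda K\sigma_3K^{-1}\Psi^0.\tag{A1}
\]
Written for $F^0$ and evaluated at $\lambda=0$, the first equation is $K_x=A_0K$. Thus $q^0=-\frac m2\vartheta'(mx)$. The compatibility condition of (A1) gives $\partial_mA_0=[\sigma_3,K\sigma_3K^{-1}]$, where $K\sigma_3K^{-1}=\sigma_3\cos\vartheta+\sigma_1\sin\vartheta$. So $\partial_mq^0=2\sin\vartheta$, which is (\ref{P3}).

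For $X>0$ put $s=4\sqrt X$, and denote $d/ds$ by a dot. Then (\ref{P3}) becomes the damped pendulum equation
\[
\ddot\vartheta+\dot\vartheta/s+\sin\vartheta=0.\tag{A2}
\]
The function $\frac12\dot\vartheta^2+1-\cos\vartheta$ does not increase, and it equals $1-\cos2\alpha$ at $s=0$. Hence $|\vartheta|\le2|\alpha|<\pi$. For large $s$, the function
\[
\mathcal E=\tfrac12\dot\vartheta^2+1-\cos\vartheta+\frac{\vartheta\dot\vartheta}{2s}
\]
is therefore comparable with $\vartheta^2+\dot\vartheta^2$. By (A2),
\[
\dot{\mathcal E}=-\frac{\dot\vartheta^2+\vartheta\sin\vartheta}{2s}-\frac{\vartheta\dot\vartheta}{s^2}.\tag{A3}
\]
For large $s$ this is at most $-\gamma\mathcal E/s$, with some $\gamma\in(0,1]$. So $\mathcal E=O(s^{-\gamma})$. Using (A3) again, we find
\[
\frac d{ds}(s\mathcal E)=1-\cos\vartheta-\tfrac12\vartheta\sin\vartheta-\frac{\vartheta\dot\vartheta}{2s}=O\big(\mathcal E^2+\mathcal E/s\big)=s\mathcal E\cdot O(s^{-1-\gamma}).
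\]
By Gronwall's inequality, $s\mathcal E$ is bounded. Thus $\vartheta$ and $\dot\vartheta$ are $O(X^{-1/4})$, and $\vartheta'=8\dot\vartheta/s=O(X^{-3/4})$.

\section*{Appendix B: Square integrable potentials}\addcontentsline{toc}{section}{Appendix B: Square integrable potentials}

We prove Lemma \ref{scat}. For an interval $\Delta=[x_1,x_2]$, define $Y_\Delta$ and $a_\Delta$ by (\ref{Y}), with $x_1,x_2$ in place of $-L,L$.

(a) For $\Im\lambda\ge0$, the coefficient matrix in (\ref{Y}) has Hermitian part $-(\Im\lambda)(I-\sigma_3)\le0$. So every $Y_\Delta$ is a contraction. The other two bounds follow from Duhamel's formula, since $\|I-\sigma_3\|=2$ and $\|A_0\|=|q|$.

(b) Iterating (\ref{Y}) gives
\[
a_\Delta=1+\sum_{n\ge1}(-1)^n\int\limits_{x_1<s_1<s_1'<\dots<s_n<s_n'<x_2}\ \prod_{k=1}^n\bar q(s_k)\,q(s_k')\,e^{2i\lambda(s_k'-s_k)}\,ds_k\,ds_k'.\tag{B1}
\]
By Young's inequality and the ordering of the $n$ pairs, the $n$-th integral converges absolutely and is at most $\frac1{n!}(\|q\|_{L^2}^2/2\Im\lambda)^n$, also for $\Delta=\mathbb R$. This gives the convergence of $a_L$ and the first relation in (\ref{abound}). At $\lambda=i\kappa$ the terms with $n\ge2$ add up to $O(\kappa^{-2})$. In the first term, the kernel $2\kappa e^{-2\kappa s}$, $s>0$, is an approximate identity. Hence, for bounded $\Delta$ and for $\Delta=\mathbb R$,
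\[
\lim_{\kappa\to\infty}\kappa\big(1-a_\Delta(i\kappa)\big)=\tfrac12\int_\Delta|q|^2dx.\tag{B2}
\]

(c) For real $\lambda$ and bounded $\Delta$, put
\[
\Sigma_\Delta=e^{-i\lambda x_2(I-\sigma_3)}\,Y_\Delta\,e^{i\lambda x_1(I-\sigma_3)}.
\]
This matrix lies in $SU(2)$, has $(1,1)$ entry $a_\Delta$, and is multiplicative over adjacent intervals. In particular $\|\Sigma_\Delta-I\|^2=2(1-\Re a_\Delta)$. The function $1-\Re a_\Delta$ is nonnegative, bounded and harmonic in the upper half-plane. We write Poisson's formula for it at $i\kappa$, multiply by $\kappa$ and let $\kappa\to\infty$. By (B2) and monotone convergence,
\[
\int_{\mathbb R}\|\Sigma_\Delta-I\|^2d\lambda=\pi\int_\Delta|q|^2dx.\tag{B3}
\]
For $L'>L$, multiplicativity and unitarity give
\[
|a_{L'}-a_L|\le\|\Sigma_{[L,L']}-I\|+\|\Sigma_{[-L',-L]}-I\| .
\]
By (B3), $\int|a_{L'}-a_L|^2d\lambda\le2\pi\int_{|x|>L}|q|^2dx$. So $a_{L'}-1$ converges in $L^2(\mathbb R)$ as $L'\to\infty$. Passing to the limit in Poisson's formula shows that the limit is the boundary function of $a-1$. This proves (\ref{tail}).

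\end{document}
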